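\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Maximal spherical averages on Cartesian powers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the $n$-th Cartesian power of a finite connected graph $G$, and the operator that returns at each vertex the largest average of a function over a sphere centered there. Harrow, Kolla and Schulman conjectured that its $L_2$ norm is bounded independently of $n$. This was known to hold for complete graphs and to fail for some other graphs. We decide the question for every $G$ and every $1<p<\infty$: the $L_p$ norm is bounded if and only if all vertices of $G$ have the same distance distribution. Otherwise it grows exponentially, at a rate that we determine. The upper bound is a special case of a dimension-free maximal inequality for all permutation-invariant averages on a power of an arbitrary finite group. The proof adapts Polyanskiy's level-by-level comparison of spherical averages with Bernoulli noise to operators that do not commute. Applications are given to marked vertices in product graphs and to symmetric averages on $\ZZ^n$.
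\end{abstract}

\section{Main result and discussion}

Let $G$ be a finite connected graph with vertex set $V$ and path metric $d$. Its $n$-th Cartesian power has vertex set $V^n$ and metric $d(x,y)=\sum_i d(x_i,y_i)$. For $f:V^n\to\CC$ let $\|f\|_p=(\EE|f|^p)^{1/p}$, where $\EE$ is the uniform average. The spherical maximal operator is
$$
M_{G,n}f(x)=\max_r\ \frac{1}{|\{y:d(x,y)=r\}|}\,\Big|\sum_{y:\,d(x,y)=r}f(y)\Big|\,,
$$
where the maximum is over the non-empty spheres around $x$.

For the hypercube ($G=K_2$), Harrow, Kolla and Schulman~\cite{HKS} bounded $\|M_{G,n}\|_{2\to2}$ independently of $n$, and they conjectured that such a bound holds for every $G$. Krause~\cite{Kra} extended their theorem to all $p>1$, and Greenblatt, Kolla and Krause~\cite{GKK} extended it to all complete graphs. Greenblatt~\cite{Gre} found graphs for which the norm grows exponentially. This left the problem of deciding for which graphs the conjecture is true. To our knowledge it was open even for the $5$-cycle, that is, for the Lee metric on $\ZZ_5^n$.

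Call $G$ \emph{distance-degree regular} if for each $r$ the number of vertices at distance $r$ from $v$ does not depend on $v$. Vertex-transitive graphs and distance-regular graphs have this property. For $z>0$ define a Markov kernel on $V$ by
$$
K_z(v,w)=\frac{z^{d(v,w)}}{Z_v(z)}\,,\qquad Z_v(z)=\sum_{w\in V}z^{d(v,w)}\,.
$$

\begin{theorem}\label{th:graph}
Let $1<p<\infty$. If $G$ is distance-degree regular, there is $C=C(G,p)$ such that for all $n\ge1$ and $f:V^n\to\CC$
$$
\|M_{G,n}f\|_p\le C\|f\|_p\,.
$$
For every other $G$ the number $\Lambda=\sup_{z>0}\|K_z\|_{p\to p}$ exceeds $1$, and
$$
\|M_{G,n}\|_{p\to p}=\Lambda^n e^{O(\sqrt n\,\ln n)}\,,\qquad n\to\infty\,.
$$
\end{theorem}

The first part comes from an inequality that involves no metric. Let $g_0,\dots,g_m$ be permutations of a finite set $V$. A word $u\in\{0,\dots,m\}^n$ has \emph{composition} $k=(k_0,\dots,k_m)$ if the letter $j$ occurs in it $k_j$ times. Put
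$$
S_kf(x)=\binom{n}{k_0,\dots,k_m}^{-1}\sum_{u\text{ of composition }k}f(g_{u_1}x_1,\dots,g_{u_n}x_n)\,,\qquad
Mf=\max_k|S_kf|\,.
$$

\begin{theorem}\label{th:main}
For all permutations $g_0,\dots,g_m$ of $V$ and all $1<p\le\infty$ there is a constant $C$ such that for all $n\ge1$ and $f:V^n\to\CC$
$$
\|Mf\|_p\le C\|f\|_p\,.
$$
\end{theorem}

\noindent\textbf{Remark:} Take $V$ to be a finite group and let the $g_j$ be all of its translations. Every probability measure $\mu$ on $V^n$ that is invariant under permuting coordinates is a mixture of uniform measures on composition classes. Hence Theorem~\ref{th:main} bounds $\sup_\mu|\mu*f|$, with the supremum taken over all such $\mu$. The restriction $p>1$ is necessary: on the hypercube a point mass shows that even the weak $L_1$ norm is at least of order $\sqrt n$. Our constants are not explicit.

\medskip
The proofs are completed in Section~\ref{sec:proof}. Their plan is taken from Polyanskiy's proof~\cite{Pol} that the average over a Hamming sphere is hypercontractive. That average is not a tensor power. Polyanskiy writes its eigenvalues as Cauchy integrals and compares them, level by level, with the eigenvalues of Bernoulli noise. At the levels where this comparison fails, he shows that the contribution is exponentially small.

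We proceed in the same way, in three steps.
\begin{enumerate}
\item A Cauchy integral expresses $S_k$ through tensor powers with complex parameters.
\item We compare these tensor powers with noise operators. On low levels the two nearly agree, and on high levels both are small.
\item The resulting $L_2$ estimate for their difference is interpolated down to $p>1$.
\end{enumerate}
The $g_j$ need not commute, so there are no common eigenvectors and no eigenvalues to compare. Their place is taken by an operator inequality in one coordinate (Lemma~\ref{lem:one}), which tensorizes. Its right-hand side involves only nested projections. These do commute, and they define the levels.

\subsection{Discussion}

There are at most $(n+1)^m$ compositions and each $S_k$ is a contraction, so the bound $\|M\|_{p\to p}\le(n+1)^{m/p}$ is immediate. All of the work goes into removing the dependence on $n$.

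The proofs in~\cite{HKS,Kra,GKK} also compare spheres with noise. They rely on two features of complete graphs: the spherical averages are diagonalized together, with Krawtchouk polynomials as eigenvalues, and the kernels $K_z$ with $z\le1$ form a Markov semigroup. Both fail for general distance-degree regular graphs. Theorem~\ref{th:main} has the further difficulty that the $k_j$ vary independently and may have very different orders of magnitude. The closest earlier multi-parameter result that we know is an $\ell_2$ estimate of Niksi\'nski and Wr\'obel~\cite{NW} for commuting averages on $\ZZ^n$; compare Corollary~\ref{cor:lattice}.

Several devices below are borrowed from harmonic analysis. Cutting the Cauchy integral into arcs is the circle method, which Magyar, Stein and Wainger~\cite{MSW} applied to discrete spherical means. Here it also does the job of the splitting into even and odd functions in~\cite{Pol}. The alternating sum~\eqref{eq:R} follows the treatment of multi-parameter maximal functions by Ricci and Stein~\cite{RS}. Bounding a maximal norm by its own square root is a form of the bootstrap of Nagel, Stein and Wainger~\cite{NSW}, Duoandikoetxea and Rubio de Francia~\cite{DRF}, and Carbery~\cite{Car}. Writing noise as an average of conditional expectations is in the spirit of Rota~\cite{Rota}.

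\subsection{Application: marked vertices and lattice averages}

The first application extends a combinatorial consequence of the hypercube inequality from~\cite{HKS}.

\begin{corollary}
Let $G$ be distance-degree regular and let $0<\eta<1$. There is $C=C(G,\eta)$ with the following property. If a fraction $\alpha$ of $V^n$ is marked, then for at least half of the vertices $x$, every sphere around $x$ has at most a fraction $C\alpha^{1-\eta}$ of its points marked.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:graph} with $p=1/(1-\eta)$ to the indicator of the marked set, and use Markov's inequality.
\end{proof}

\begin{corollary}\label{cor:lattice}
Let $\mathcal P$ be the set of probability measures on $\{-m,\dots,m\}^n$ that are invariant under permutations and sign changes of coordinates. For $p>1$ and $f\in\ell_p(\ZZ^n)$,
$$
\Big\|\sup_{\mu\in\mathcal P}|\mu*f|\Big\|_{\ell_p}\le C(m,p)\,\|f\|_{\ell_p}\,.
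$$
\end{corollary}
\begin{proof}
On $\ZZ\times\{\pm1\}^m$ let $g_0$ be the identity, and let $g_j$ send $(x,e)$ to $(x+je_j,e')$, where $e'$ is $e$ with the $j$-th sign reversed. These commuting involutions define a free action of $\ZZ_2^m$. So the $n$-th power of this space splits into copies of $(\ZZ_2^m)^n$, and Theorem~\ref{th:main} applies on each copy to $F(x,e)=f(x)$. The average of $S_kF(x,e)$ over $e$ is the average of $f(x+y)$ over those $y$ that have $k_j$ coordinates of absolute value $j$ for each $j$. Every $\mu\in\mathcal P$ is a mixture of such averages. Hence $\sup_\mu|\mu*f|\le\EE_e\,MF(\cdot,e)$, and Jensen's inequality finishes the proof.
\end{proof}

\section{Auxiliary results}

\subsection{Notation}\label{sec:notation}

Write $A_j\phi(v)=\phi(g_jv)$. Let $\Delta$ be the simplex of probability vectors $t=(t_0,\dots,t_m)$. For a fixed $p\in(1,2)$ put
$$
T(t)=\Big(\sum_{j=0}^mt_jA_j\Big)^{\otimes n}\,,\qquad
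B=\sup_{\|f\|_p=1}\Big\|\sup_{t\in\Delta}|T(t)f|\Big\|_p\,.
$$
Then $1\le B<\infty$, although for now $B$ may depend on $n$. Neither $B$ nor $\|Mf\|_p$ changes if we relabel the $A_j$ or multiply all of them on the left by one permutation matrix. In this section we assume $A_0=I$.

Fix $\theta\in\RR^m$. For $\nu\in\CC^m$ define
$$
W_j=e^{i\theta_j}A_j\,,\qquad P(\nu)=I+\sum_{j=1}^m\nu_j(W_j-I)\,,\qquad T_\theta(\nu)=P(\nu)^{\otimes n}\,.
$$
The $W_j$ are unitary on $L_2(V)$. Constants $c,C>0$ may depend on $p$, on $\theta$ and on the permutations, but never on $n$. For $l\in\ZZ^m$ we write $|l|=\max_j|l_j|$.

The real parameters will be ordered. Let
$$
\cO=\Big\{t\in\RR^m:\ 0<t_m\le\dots\le t_1\le t_0\Big\}\,,\qquad\text{where } t_0=1-\sum_{j=1}^mt_j\,.
$$
On $\cO$ we have $t_0\ge1/(m+1)$ and $t_j\le1/2$ for $j\ge1$. For a vector $\kappa$ of positive integers put $s_j=2^{-\kappa_j}$ and
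\begin{align*}
\cO_\kappa&=\{t\in\cO:\ s_j/2<t_j\le s_j\text{ for all }j\}\,,\\
\Omega_{\kappa,\eps}&=\bigcup_{t\in\cO_\kappa}\{\nu\in\CC^m:\ |\nu_j-t_j|\le\eps t_j\text{ for all }j\}\,,\qquad
\Omega_\eps=\bigcup_\kappa\Omega_{\kappa,\eps}\,.
\end{align*}
Only those $\kappa$ with $\cO_\kappa\ne\emptyset$ are considered.

We use the following standard facts.
\begin{itemize}
\item For $1<q<\infty$, the martingale maximal function (Doob) and martingale transforms by signs (Burkholder~\cite{Bur}) are bounded on $L_q$, with constants depending only on $q$.
\item The Riesz--Thorin theorem holds for the mixed norms $L_q(\ell_s)$~\cite{BL}.
\item Stein's interpolation theorem~\cite{Ste,BL}: let $U(w)$ be a bounded analytic family of operators on the strip $0\le\Im w\le h$. Suppose that its norm $L_{q_0}\to L_{q_0}(\ell_2)$ is at most $\beta_0$ on the lower edge, and its norm $L_{q_1}\to L_{q_1}(\ell_2)$ is at most $\beta_1$ on the upper edge. Then $U(i\eta h)$ has norm $L_q\to L_q(\ell_2)$ at most $\beta_0^{1-\eta}\beta_1^\eta$, where $1/q=(1-\eta)/q_0+\eta/q_1$.
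\end{itemize}

\subsection{Noise operators and their levels}

Let $E_j$ be the orthogonal projection of $L_2(V)$ onto the vectors fixed by all of $W_1,\dots,W_j$, and let $Q_j=I-E_j$. The ranges of the $E_j$ are nested, so these projections commute. Since $V$ is finite,
\begin{equation}\label{eq:gap}
\|Q_jv\|_2^2\le C\sum_{i\le j}\|W_iv-v\|_2^2\,.
\end{equation}
Let $L_j$ be the sum of the $n$ operators that apply $Q_j$ to one coordinate of $V^n$. The $L_j$ commute, and their joint eigenvalues $(a_1,\dots,a_m)\in\{0,\dots,n\}^m$ are the \emph{levels}. For a vector $b$ of non-negative integers, let $\Pi_b$ be the orthogonal projection onto the levels with $2^{b_j}\le1+a_j<2^{b_j+1}$ for all $j$.

The noise operators are
$$
N_j(s)=(I-sQ_j)^{\otimes n}=(1-s)^{L_j}\,,\qquad 0\le s\le 1/2\,.
$$
Put $D_{j,0}=N_j(1/2)$ and $D_{j,l}=N_j(2^{-l-1})-N_j(2^{-l})$ for $l\ge1$. For $l\in\ZZ^m$ put $D_l=\prod_jD_{j,l_j}$, with $D_l=0$ if some $l_j$ is negative. Then $\sum_lD_l=I$.

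\begin{lemma}\label{lem:noise}
Let $1<q<\infty$.
\begin{enumerate}
\item[(a)] Each $N_j(s)$ is a contraction on $L_1$. There is an order-preserving operator $N_j^*$ on non-negative functions, bounded on $L_q$ independently of $n$, such that $|N_j(s)f|\le N_j^*|f|$ for all $s$.
\item[(b)] $\big\|(\sum_l|D_lf|^2)^{1/2}\big\|_q\le C(q,m)\|f\|_q$.
\item[(c)] $\|D_l\Pi_b\|_{2\to2}\le C2^{-|b-l|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\theta=0$. Then $E_j$ is the average over the group generated by $A_1,\dots,A_j$, so it is a conditional expectation. Take independent uniform $\xi_1,\dots,\xi_n\in[0,1]$, and let $E_j^{\xi,s}$ apply $E_j$ to the coordinates $i$ with $\xi_i\le s$. Then $N_j(s)=\EE_\xi E_j^{\xi,s}$. For fixed $\xi$, the $E_j^{\xi,s}$ are conditional expectations on $\sigma$-algebras that decrease in $s$. Doob's inequality gives (a) with $N_j^*h=\sup_sN_j(s)h$. Burkholder's inequality bounds $\sum_l\pm D_{j,l}$ on $L_q$, uniformly in the signs. Compose these $m$ operators, with independent random signs, and apply Khintchine's inequality in each of the $m$ indices. This gives (b).

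For general $\theta$, the projection $E_j$ is the Haar average over the compact group generated by $W_1,\dots,W_j$. Its elements have the form $\omega A$, with $|\omega|=1$ and $A$ a permutation matrix. So $E_j$ is dominated entrywise by its counterpart for $\theta=0$, and (a) follows. Let $\TT$ be the unit circle. The group acts on $V\times\TT$, permuting $V$ according to $A$ and rotating $\TT$ by $\omega$. The map $\phi(v)\mapsto\phi(v)\zeta$ embeds $L_q(V)$ isometrically in $L_q(V\times\TT)$, and it intertwines $E_j$ with the conditional expectation on invariant sets. Hence (b) follows from the same argument on $(V\times\TT)^n$.

For (c), the eigenvalue of $D_{j,l}$ at level $a_j$ is $2^{-a_j}$ if $l=0$. If $l\ge1$, it lies between $0$ and $\min\{a_j2^{-l-1},\exp(-a_j2^{-l-1})\}$. On the range of $\Pi_b$ both are at most $C2^{-|b_j-l|}$.
\end{proof}

\subsection{Norms of tensor powers on a level}

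For $J\subset\{1,\dots,m\}$ let $\nu^J$ be $\nu$ with the coordinates in $J$ replaced by zero. The difference between $T_\theta(\nu)$ and its approximation by noise is
\begin{equation}\label{eq:R}
R_\kappa(\nu)=\sum_{J\subset\{1,\dots,m\}}(-1)^{|J|}\Big(\prod_{j\in J}N_j(s_j)\Big)\,T_\theta(\nu^J)\,.
\end{equation}
Each term is a tensor power of an operator of the form
$$
X(\nu,\sigma)=\Big(\prod_{j=1}^m(I-\sigma_jQ_j)\Big)P(\nu)\,,\qquad \nu,\sigma\in\CC^m\,.
$$
Given $t\in\cO_\kappa$ and $J$, define the \emph{base point} $(\nu^\circ,\sigma^\circ)$ by $(\nu_j^\circ,\sigma_j^\circ)=(0,s_j)$ for $j\in J$ and $(\nu_j^\circ,\sigma_j^\circ)=(t_j,0)$ for $j\notin J$.

\begin{lemma}\label{lem:one}
There are $\eps_0\in(0,1)$ and $c_0,C_0>0$ such that the following holds for all $\kappa$, $t\in\cO_\kappa$ and $J$. If
$$
w_j:=|\nu_j-\nu_j^\circ|+|\sigma_j-\sigma_j^\circ|\le\eps_0\qquad\text{for all }j\,,
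$$
then $X=X(\nu,\sigma)$ satisfies
\begin{equation}\label{eq:one}
X^*X\le I+\sum_j(C_0w_j-c_0t_j)\,Q_j\,.
\end{equation}
Consequently, for all $n$ and $b$,
\begin{equation}\label{eq:tensor}
\|X^{\otimes n}\Pi_b\|_{2\to2}\le C\exp\Big(\sum_j\big(C_0w_j-\tfrac12c_0t_j\big)2^{b_j}\Big)\,.
\end{equation}
\end{lemma}
\begin{proof}
All norms in this proof are $L_2$ norms. Let $X^\circ$ be the value of $X$ at the base point. Expanding $I-s_jQ_j=(1-s_j)I+s_jE_j$, we write $X^\circ=\sum_\alpha\mu_\alpha U_\alpha$ as a convex combination of contractions. Put $\gamma=2^{-m}/(m+1)$. One of the terms is $I$, with weight at least $\gamma$. For each $j$ there is another term with weight at least $\gamma t_j$, namely $E_j$ if $j\in J$ and $W_j$ if $j\notin J$.

Let $\cE(v)=\sum_\alpha\mu_\alpha\|U_\alpha v-v\|^2$. The identity
$$
\Big\|\sum_\alpha\mu_\alpha v_\alpha\Big\|^2=\sum_\alpha\mu_\alpha\|v_\alpha\|^2-\sum_{\alpha<\alpha'}\mu_\alpha\mu_{\alpha'}\|v_\alpha-v_{\alpha'}\|^2
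$$
gives
\begin{equation}\label{eq:base}
\|X^\circ v\|^2\le\|v\|^2-\gamma\cE(v)\,,\qquad \|X^\circ v-v\|^2\le\cE(v)\,.
\end{equation}
Since $W_j-I=(W_j-I)Q_j$, we have $\|E_jv-v\|\ge\frac12\|W_jv-v\|$. Therefore
\begin{equation}\label{eq:dirichlet}
\cE(v)\ge\frac\gamma4\sum_jt_j\|W_jv-v\|^2\ge c\sum_jt_j\|Q_jv\|^2\,,
\end{equation}
where the last step uses~\eqref{eq:gap} and the ordering $t_i\ge t_j$ for $i\le j$.

Next we estimate $X-X^\circ$. Let $X^{[j]}$ be $X$ with all variables of index greater than $j$ set to zero, and let $Y_j=X^{[j]}-X^{[j-1]}$. Then $X=I+\sum_jY_j$. For $i\le j$ we have $W_iE_j=E_jW_i=E_j$ and $Q_iE_j=E_jQ_i=0$. Multiplying $X^{[j]}$ or $X^{[j-1]}$ by $E_j$, on either side, therefore gives $E_j$. Hence $Y_j=Q_jY_jQ_j$.

Moreover, $Y_j$ is a fixed matrix polynomial in $(\nu,\sigma)$, and each of its monomials contains $\nu_j$ or $\sigma_j$. Since $|\nu_j^\circ|+|\sigma_j^\circ|\le2t_j$, its value differs from its value at the base point by at most $C(w_j+\eps_0t_j)$ in norm. Here $C$ does not depend on $\eps_0<1$. It follows that $u=(X-X^\circ)v$ satisfies
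\begin{equation}\label{eq:pert}
|(v,u)|+\|u\|^2\le C\sum_j(w_j+\eps_0t_j)\|Q_jv\|^2\,.
\end{equation}
By~\eqref{eq:base},
\begin{align*}
\|Xv\|^2&=\|X^\circ v\|^2+2\Re(v,u)+2\Re(X^\circ v-v,u)+\|u\|^2\\
&\le\|v\|^2-\frac\gamma2\,\cE(v)+2|(v,u)|+\Big(1+\frac2\gamma\Big)\|u\|^2\,.
\end{align*}
Insert~\eqref{eq:dirichlet} and~\eqref{eq:pert}. If $\eps_0$ is small enough, the terms containing $\eps_0t_j$ are absorbed, and we obtain~\eqref{eq:one}.

Finally, $0\le H\le H'$ implies $H^{\otimes n}\le H'^{\otimes n}$. As the $Q_j$ commute and $1+x\le e^x$, inequality~\eqref{eq:one} yields
$$
(X^{\otimes n})^*X^{\otimes n}\le\exp\Big(\sum_j(C_0w_j-c_0t_j)L_j\Big)\,.
$$
On the range of $\Pi_b$ we have $2^{b_j}-1\le L_j\le2^{b_j+1}$, which gives~\eqref{eq:tensor}.
\end{proof}

The next lemma says that $R_\kappa$ is concentrated on the levels $a_j\approx2^{\kappa_j}$. Put
$$
\eps_1=\min\{\eps_0,\ 1/m,\ c_0/(4C_0)\}\,.
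$$

\begin{lemma}\label{lem:level}
For $\nu\in\Omega_{\kappa,\eps_1}$ and all $b$ we have $\|R_\kappa(\nu)\Pi_b\|_{2\to2}\le C2^{-|b-\kappa|}$.
\end{lemma}
\begin{proof}
Choose $t\in\cO_\kappa$ with $|\nu_i-t_i|\le\eps_1t_i$ for all $i$. It suffices to prove the bound $C2^{-|b_j-\kappa_j|}$ for each $j$.

Every term of~\eqref{eq:R} is covered by~\eqref{eq:tensor}, with $w_i\le\eps_1t_i$. Thus
\begin{equation}\label{eq:high}
\|R_\kappa(\nu)\Pi_b\|_{2\to2}\le C\exp\Big(-\frac{c_0}{8}\sum_i2^{b_i-\kappa_i}\Big)\,.
\end{equation}
Put $\rho=\eps_02^{\kappa_j-b_j}/8$. If $\rho\le1$, then $\kappa_j-b_j$ is bounded above by a constant, and~\eqref{eq:high} gives the required bound.

Suppose that $\rho>1$. We pair each $J\not\ni j$ with $J\cup\{j\}$. In the term indexed by $J$, replace the $j$-th pair of variables $(\nu_j,0)$ by $((1-\lambda)\nu_j,\lambda s_j)$, and let $F(\lambda)$ be the resulting operator $X^{\otimes n}\Pi_b$. Then $F$ is a polynomial, and the two terms contribute $\pm(F(0)-F(1))$. For $|\lambda|\le\rho$, the distance from the base point of $J$ satisfies
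$$
w_j\le\eps_1t_j+4\rho t_j\le\eps_1t_j+\tfrac12\eps_02^{-b_j}\le\eps_0\,,
$$
and the other $w_i$ are unchanged. So~\eqref{eq:tensor} gives $\|F(\lambda)\|\le C$ on this disc. By the Schwarz lemma,
$$
\|F(1)-F(0)\|\le 2C/\rho\le C'2^{b_j-\kappa_j}\,.\qedhere
$$
\end{proof}

\subsection{A maximal inequality for complex tensor powers}

\begin{lemma}\label{lem:R}
There is $\eps_2>0$, independent of $n$, such that
$$
\Big\|\sup_\kappa\sup_{\nu\in\Omega_{\kappa,\eps_2}}|R_\kappa(\nu)f|\Big\|_p\le CB^{1/2}\|f\|_p\,.
$$
\end{lemma}
\begin{proof}
By monotone convergence we may let $\kappa$ range over a finite set. For a choice of one point $\nu^\kappa$ for each $\kappa$, and for $l\in\ZZ^m$, consider the operator
\begin{equation}\label{eq:U}
f\mapsto\big(R_\kappa(\nu^\kappa)D_{\kappa+l}f\big)_\kappa\,.
\end{equation}

\emph{Step 1: complex points, in $L_2$.} Let $\nu^\kappa\in\Omega_{\kappa,\eps_1}$. The operators $D_l$ commute with the $\Pi_b$, so Lemmas~\ref{lem:level} and~\ref{lem:noise}(c) give
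$$
\|R_\kappa(\nu^\kappa)D_{\kappa+l}f\|_2\le C\sum_b2^{-|b-\kappa|-|b-\kappa-l|}\|\Pi_bf\|_2
\le C2^{-|l|/2}\sum_b2^{-|b-\kappa|/2}\|\Pi_bf\|_2\,.
$$
By Young's inequality on $\ZZ^m$, the operator~\eqref{eq:U} has norm $L_2\to L_2(\ell_2)$ at most $C2^{-|l|/2}$.

\emph{Step 2: real points, below $p$.} Let $\nu^\kappa\in\Omega_{\kappa,\eps_1}$ be real. Since $\eps_1\le1/m$, its coordinates are non-negative and their sum is at most $1$. So each $T_\theta((\nu^\kappa)^J)$ is dominated entrywise by some $T(t)$ with $t\in\Delta$. By Lemma~\ref{lem:noise}(a), the map
$$
(h_\kappa)_\kappa\mapsto\big(R_\kappa(\nu^\kappa)h_\kappa\big)_\kappa
$$
has norm at most $2^m$ on $L_1(\ell_1)$ and at most $CB$ on $L_p(\ell_\infty)$. Hence it has norm at most $CB^{1/2}$ on $L_r(\ell_2)$, where
$$
\frac1r=\frac12+\frac1{2p}\,,\qquad\text{so that }1<r<p\,.
$$
By Lemma~\ref{lem:noise}(b), the operator~\eqref{eq:U} has norm $L_r\to L_r(\ell_2)$ at most $CB^{1/2}$.

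\emph{Step 3: interpolation.} Define $\eta\in(0,1)$ by $1/p=(1-\eta)/r+\eta/2$. Put $\tau=\tan(\pi\eta/4)$ and $\eps=\eps_1\tau/2$. Given $\nu^\kappa\in\Omega_{\kappa,\eps}$, consider
$$
\nu^\kappa(w)=\Re\nu^\kappa+\tau^{-1}\tanh(w)\,\Im\nu^\kappa\,,\qquad0\le\Im w\le\pi/4\,.
$$
On this strip $|\tanh w|\le1$, so $\nu^\kappa(w)\in\Omega_{\kappa,\eps_1}$. The point $\nu^\kappa(w)$ is real when $w$ is real, and $\nu^\kappa(i\pi\eta/4)=\nu^\kappa$. Apply Stein's theorem, with Step~2 on the lower edge and Step~1 on the upper edge. As $B\ge1$, the operator~\eqref{eq:U} has norm $L_p\to L_p(\ell_2)$ at most $CB^{1/2}2^{-\eta|l|/2}$. Summing over $l$, we get
\begin{equation}\label{eq:square}
\Big\|\Big(\sum_\kappa|R_\kappa(\nu^\kappa)f|^2\Big)^{1/2}\Big\|_p\le CB^{1/2}\|f\|_p
\qquad\text{for every choice of }\nu^\kappa\in\Omega_{\kappa,\eps}\,.
\end{equation}

\emph{Step 4: the supremum.} Put $\eps_2=\eps/8$. Cut the box $\prod_j(s_j/2,s_j]$ into $H$ boxes with sides at most $\eps s_j/16$, where $H$ depends only on $\eps$ and $m$. Choose a point of $\cO_\kappa$ in each box that meets $\cO_\kappa$. With repetitions if necessary, this gives points $t^{\kappa,1},\dots,t^{\kappa,H}$. Every $\nu\in\Omega_{\kappa,\eps_2}$ satisfies $|\nu_j-t_j^{\kappa,h}|\le\frac12\eps t_j^{\kappa,h}$ for some $h$ and all $j$.

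For $\zeta\in\TT^m$ let $\nu^{\kappa,h,\zeta}\in\Omega_{\kappa,\eps}$ have coordinates $(1+\eps\zeta_j)t_j^{\kappa,h}$. The function $\nu\mapsto R_\kappa(\nu)f(x)$ is a polynomial, so Cauchy's formula on polydiscs gives the pointwise bound
$$
\sup_\kappa\sup_{\nu\in\Omega_{\kappa,\eps_2}}|R_\kappa(\nu)f|
\le2^m\sum_{h=1}^H\int_{\TT^m}\Big(\sum_\kappa|R_\kappa(\nu^{\kappa,h,\zeta})f|^2\Big)^{1/2}d\zeta\,,
$$
where $d\zeta$ is the uniform probability measure. Minkowski's inequality and~\eqref{eq:square} complete the proof.
\end{proof}

\begin{proposition}\label{prop:sector}
For every $p\in(1,2)$, every system of permutation matrices $A_1,\dots,A_m$ and every $\theta$, there are $\eps>0$ and $C$ such that for all $n$ and $f$
$$
\Big\|\sup_{\nu\in\Omega_\eps}|T_\theta(\nu)f|\Big\|_p\le C\|f\|_p\,.
$$
\end{proposition}
\begin{proof}
We use induction on $m$. For $m=0$ the operator is the identity.

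The term $J=\emptyset$ of~\eqref{eq:R} is $T_\theta(\nu)$. For $\nu\in\Omega_{\kappa,\eps}$, Lemma~\ref{lem:noise}(a) therefore gives
$$
|T_\theta(\nu)f|\le|R_\kappa(\nu)f|+\sum_{J\ne\emptyset}\Big(\prod_{j\in J}N_j^*\Big)\sup_{\nu'\in\Omega_\eps}|T_\theta(\nu'^J)f|\,.
$$
For $J\ne\emptyset$, the operator $T_\theta(\nu'^J)$ belongs to the smaller system $(W_j)_{j\notin J}$. Deleting coordinates from $t\in\cO$ preserves the ordering and increases $t_0$, so the induction hypothesis applies when $\eps$ is small. Together with Lemma~\ref{lem:R}, this shows that for some $\eps>0$ independent of $n$,
\begin{equation}\label{eq:boot}
\Big\|\sup_{\nu\in\Omega_\eps}|T_\theta(\nu)f|\Big\|_p\le CB^{1/2}\|f\|_p\,.
\end{equation}

It remains to bound $B$. Split $\Delta$ into $(m+1)!$ parts according to the order of the coordinates. On the part where $t_{\pi(0)}\ge\dots\ge t_{\pi(m)}$, factor out $A_{\pi(0)}^{\otimes n}$ on the left. What remains is the family with $\theta=0$ for the system $(A_{\pi(0)}^{-1}A_{\pi(j)})_{j=1}^m$, with parameters in the closure of $\cO$. As noted in Section~\ref{sec:notation}, this system has the same value of $B$. Applying~\eqref{eq:boot} to each of these systems and adding, we find $B\le CB^{1/2}$. Since $B$ is finite, $B\le C^2$. Now~\eqref{eq:boot} is the claim.
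\end{proof}

\section{Proofs of Theorems~\ref{th:graph} and~\ref{th:main}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:main}}

The case $p=\infty$ is trivial, so by Marcinkiewicz interpolation it suffices to treat $1<p<2$. Split the compositions into boundedly many classes, according to which $k_j$ vanish and how the others are ordered. In each class delete the unused permutations, relabel, and multiply on the left by $A_0^{-1}$. We may thus assume that
$$
A_0=I\,,\qquad k_0\ge k_1\ge\dots\ge k_m\ge1\,.
$$
Then $t_j=k_j/n$ defines a point of $\cO$.

For $\vartheta\in(\RR/2\pi\ZZ)^m$ put
$$
\Phi(\vartheta)=\Big(t_0I+\sum_{j=1}^mt_je^{i\vartheta_j}A_j\Big)^{\otimes n}\,.
$$
The coefficient of $\exp(i\sum_{j\ge1}k_j\vartheta_j)$ in $\Phi$ is $\pi_kS_k$, where
$$
\pi_k=\binom{n}{k_0,\dots,k_m}\prod_{j=0}^mt_j^{k_j}\ge c\prod_{j=1}^mk_j^{-1/2}
$$
by Stirling's formula. Hence, at every point of $V^n$,
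\begin{equation}\label{eq:cauchy}
|S_kf|\le C\Big(\prod_{j=1}^mk_j^{1/2}\Big)\int|\Phi(\vartheta)f|\,d\vartheta\,.
\end{equation}

For each point $\theta$ of the torus let $\eps(\theta)$ be given by Proposition~\ref{prop:sector}, and put $\delta(\theta)=\min\{\eps(\theta)/4,1/2\}$. By compactness there is a finite set $\Theta$ such that the cubes
$$
\{\theta+\varphi:\ \max_j|\varphi_j|<\delta(\theta)\}\,,\qquad\theta\in\Theta\,,
$$
cover the torus. This set does not depend on $n$ or $k$.

On the cube around $\theta$ define
$$
\chi=t_0+\sum_{j=1}^mt_je^{i\varphi_j}\,,\qquad \nu_j=\frac{t_je^{i\varphi_j}}{\chi}\,.
$$
A direct substitution shows that $\Phi(\theta+\varphi)=\chi^nT_\theta(\nu)$. Since $|\chi-1|\le\delta(\theta)\le1/2$, we have $|\nu_j-t_j|\le4\delta(\theta)t_j$, and so $\nu\in\Omega_{\eps(\theta)}$. Also $t_0\ge1/(m+1)$ and
$$
|\chi|^2\le1-t_0\sum_{j=1}^mt_j|e^{i\varphi_j}-1|^2\,,
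\qquad\text{whence}\qquad
|\chi|^n\le\exp\Big(-c\sum_{j=1}^mk_j\varphi_j^2\Big)\,.
$$
The integral of $|\chi|^n$ over the cube is therefore at most $C\prod_{j\ge1}k_j^{-1/2}$, which cancels the factor in~\eqref{eq:cauchy}. We conclude that
$$
|S_kf|\le C\sum_{\theta\in\Theta}\ \sup_{\nu\in\Omega_{\eps(\theta)}}|T_\theta(\nu)f|\,.
$$
The right-hand side does not depend on $k$, and Proposition~\ref{prop:sector} bounds its $L_p$ norm by $C\|f\|_p$. \qed

\subsection{Proof of Theorem~\ref{th:graph}}

Suppose first that $G$ is distance-degree regular. For each $r$, the $0/1$ matrix of the relation $d(v,w)=r$ is symmetric and has constant row sums. By K\"onig's theorem it is a sum of permutation matrices. Collecting these for all $r$, we obtain permutations $g_0,\dots,g_m$, where $m+1=|V|$, with two properties:
\begin{itemize}
\item for every $v$, the map $j\mapsto g_jv$ is a bijection onto $V$;
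\item the distance $d(v,g_jv)=r_j$ does not depend on $v$.
\end{itemize}
For fixed $x$, the map $u\mapsto(g_{u_1}x_1,\dots,g_{u_n}x_n)$ is then a bijection from words onto $V^n$. It sends words of composition $k$ to points at distance $\sum_jk_jr_j$ from $x$. So each spherical average is a convex combination of the $S_kf(x)$. Thus $M_{G,n}f\le Mf$, and Theorem~\ref{th:main} applies.

Now suppose that $G$ is not distance-degree regular. The polynomials $Z_v$ are not all equal, so we can choose $z>0$ for which $Z_v(z)$ is not constant in $v$. The kernel $K_z$ has positive entries, and $Z_v(z)K_z(v,w)$ is symmetric. Its unique stationary distribution is therefore proportional to $Z_v(z)$, and is not uniform. Hence there is a real function $\psi$ with $\EE K_z\psi>\EE\psi$. Expanding to first order gives
$$
\|K_z(1+\eps\psi)\|_p>\|1+\eps\psi\|_p
$$
for small $\eps>0$. Thus $\Lambda>1$.

For any $z>0$, the entry $K_z^{\otimes n}(x,y)$ depends on $y$ only through $d(x,y)$. So $K_z^{\otimes n}f(x)$ is a convex combination of spherical averages around $x$, and $|K_z^{\otimes n}f|\le M_{G,n}f$. Since $\|K_z^{\otimes n}\|_{p\to p}=\|K_z\|_{p\to p}^n$, we get $\|M_{G,n}\|_{p\to p}\ge\Lambda^n$.

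For the matching upper bound let $n\ge2$, fix $x$, and let $r_{\max}$ be the largest distance from $x$. Given an integer $0<r<r_{\max}$, choose $z$ so that $d(x,Y)$ has mean $r$ when $Y$ has law $K_z^{\otimes n}(x,\cdot)$. This mean is at most $Cnz$ for $z\le1$, and at least $r_{\max}-Cn/z$ for $z\ge1$. So such a $z$ exists, and $1/(Cn)\le z\le Cn$.

The variance of $d(x,Y)$ is $O(n)$. By Chebyshev's inequality, some value $r'$ with $|r'-r|\le C\sqrt n$ has probability at least $c/\sqrt n$. The sizes of two consecutive non-empty spheres around $x$ differ by a factor of at most $n|V|$, because any point of either sphere can be moved into the other by changing one coordinate. It follows that the value $r$ has probability at least $e^{-C\sqrt n\ln n}$. Given $d(x,Y)=r$, the point $Y$ is uniform on the sphere. The average of $|f|$ over that sphere is therefore at most
$$
e^{C\sqrt n\ln n}\,\big(K_z^{\otimes n}|f|\big)(x)\,.
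$$
For $r=0$ and $r=r_{\max}$ the same bound holds with the limits of $K_z$ as $z\to0$ and $z\to\infty$, and these limits also have norm at most $\Lambda$.

The chosen $z$ depends only on $r$ and on the number of times each vertex occurs in $x$. So only $n^{O(1)}$ kernels are used. Summing over them gives $\|M_{G,n}\|_{p\to p}\le\Lambda^ne^{C\sqrt n\ln n}$. \qed

\end{document}
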